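\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uL}{\underline{L}}
\newcommand{\oL}{\overline{L}}
\newcommand{\RCD}{\mathrm{RCD}}

\title[Harnack inequality under a lower curvature bound]{Harnack inequality for fractional Laplacian-type operators on spaces with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

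\begin{abstract}
We prove the elliptic and parabolic Krylov--Safonov Harnack inequalities and H\"older estimates for fully nonlinear operators of order $2s\in(0,2]$ on every complete Riemannian manifold with sectional curvature at least $-\kappa$. The constants are uniform as $s\to1$. They do not depend on the injectivity radius, on an upper curvature bound, or on the volume of balls, and for $\kappa=0$ they do not depend on the radius. A lower Ricci bound suffices for operators that obey the analogue of the Laplacian comparison theorem, and in this form the results hold on all $\RCD(K,N)$ spaces. On singular spaces they appear to be new even for $s=1$. The proof replaces the Jacobian computation behind the Alexandrov--Bakelman--Pucci estimate by an induction on the dimension of collapsed limits.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Krylov and Safonov \cite{KS80} gives the Harnack inequality and H\"older continuity for equations in non-divergence form with measurable coefficients. Caffarelli and Silvestre \cite{CS09} proved its counterpart for operators of order $2s\in(0,2)$ on $\R^n$, with constants that stay bounded as $s\to1$. The second-order theorem thereby became the endpoint of a single family of estimates. Parabolic versions can be found in \cite{KL13,CD16,SS16}.

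For second-order operators on Riemannian manifolds, a lower curvature bound is all the geometry one needs. Cabr\'e \cite{Cab97} treated nonnegative sectional curvature. S.~Kim \cite{Kim04} showed that nonnegative Ricci curvature is enough if the operator satisfies a comparison inequality for distance functions. Negative lower bounds were considered in \cite{WZ13}, and parabolic equations in \cite{KKL14,KL14}.

Much less is known for nonlocal operators. Dirichlet form methods \cite{CKW19} cover divergence form operators of a fixed order. In non-divergence form, J.~Kim, M.~Kim, and Lee obtained elliptic estimates that are uniform in $s$ in two situations. In \cite{KKL22} the sectional curvature is nonnegative, the volumes of balls satisfy reverse doubling and comparability assumptions, and the radius is restricted by the injectivity radius and by an upper curvature bound. Going beyond the injectivity radius is left there as a problem. In \cite{KKL21} the manifold is a hyperbolic space, and the proof uses its symmetries and an explicit formula for the kernel. Thus it was not known whether a lower curvature bound alone gives a unified theory. We know of no parabolic result of this kind on a curved space.

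In this paper, we show that a lower curvature bound does give such a theory, for elliptic and parabolic equations alike. Throughout, $N\in(1,\infty)$, $\kappa\geq0$, and $(X,d,\mu)$ is an $\RCD(-(N-1)\kappa,N)$ space with full support. The reader may think of a complete $N$-dimensional manifold with $\mathrm{Ric}\geq-(N-1)\kappa$. Limits of such manifolds are also included, as are Alexandrov spaces with curvature at least $-\kappa$ \cite{Pet11,ZZ10}. We write $R_0=\kappa^{-1/2}\in(0,\infty]$ and $d_y=d(\cdot,y)$. If $p_t$ is the heat kernel and $c_s=s/\Gamma(1-s)$, then the kernel of the fractional Laplacian and its truncation at scale $R$ are
\begin{equation*}
\K_s(x,z)=c_s\int_0^\infty p_t(x,z)\frac{\d t}{t^{1+s}},\qquad H_R(x,z)=c_s\int_{R^2}^\infty p_t(x,z)\frac{\d t}{t^{1+s}}.
\end{equation*}
Both are understood to be zero when $s=1$.

On a manifold, the operators we have in mind are
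\begin{equation}\label{eq:model}
Lu(x)=\int_X\Big(u(z)-u(x)-\mathbf 1_{B_R(x)}(z)\langle\nabla u(x),\exp_x^{-1}z\rangle\Big)\K(x,z)\,\d\mu(z)+\langle b_R(x),\nabla u(x)\rangle.
\end{equation}
The operator does not depend on $R$: changing $R$ only changes $b_R$, the drift at scale $R$. A general manifold has no geodesic reflections, so we bound the drift instead of asking for a symmetric kernel. We assume
\begin{equation}\label{eq:drift}
\lambda\K_s\leq\K\leq\Lambda\K_s\quad\text{and}\quad|b_R(x)|\leq\Lambda R^{1-2s}\quad\text{for all }0<R\leq R_0.
\end{equation}
Kernels on $\R^n$ or on a hyperbolic space that are invariant under the reflection at $x$ define principal value operators with $b_R=0$.

The following definition contains \eqref{eq:model} and uses no smoothness. An {\it operator at $x$} is a sequence $L=(\nu_j)$ of finite Borel measures on $X$. For a Borel function $f$ that is bounded on one side, we set
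\begin{equation*}
L_jf=\int_X(f-f(x))\,\d\nu_j,\qquad\uL f=\liminf_{j\to\infty}L_jf,\qquad\oL f=\limsup_{j\to\infty}L_jf.
\end{equation*}
Given $s\in(0,1]$ and $0<\lambda\leq\Lambda$, let $\mathcal L_0(x)$ be the class of operators at $x$ with the following properties.
\begin{enumerate}
\item[(E)] If $s<1$, then $\uL f\geq\lambda\int f\,\K_s(x,\cdot)\,\d\mu$ whenever $f\geq0$ and $f(x)=0$. If $s=1$, then $\uL[(d_y(x)-d_y)_+^2]\geq\lambda$ for all $y\neq x$.
\item[(U)] $\oL f\leq\Lambda\int f\,\K_s(x,\cdot)\,\d\mu$ whenever $f\geq0$ vanishes near $x$.
\item[(C)] $\oL[\min\{d_y^2,4R^2\}]\leq\Lambda R^{2-2s}$ whenever $0<R\leq R_0$ and $d(x,y)\leq R$.
\end{enumerate}
The {\it extremal operators} are
\begin{equation*}
\M^+u(x)=\sup_{L\in\mathcal L_0(x)}\oL u\quad\text{and}\quad\M^-u(x)=\inf_{L\in\mathcal L_0(x)}\uL u.
\end{equation*}

\begin{remark}
\begin{enumerate}[(i)]
\item If the sectional curvature is at least $-\kappa$, then $\mathcal L_0$ contains every operator satisfying \eqref{eq:model}--\eqref{eq:drift}, and for $s=1$ every uniformly elliptic operator $\operatorname{tr}(AD^2u)$. On every $X$ it contains the fractional Laplacian. In both statements $\lambda$ and $\Lambda$ may have to be adjusted; see Proposition~\ref{prop:examples}.
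\item Condition (C) is the nonlocal form of the hypothesis in \cite{Kim04}. Under a Ricci bound alone it is an assumption on the operator, as it is there.
\item Condition (U) is used only in Section~\ref{sec:Harnack}. The weak Harnack inequality and the H\"older estimates hold without it.
\end{enumerate}
\end{remark}

We call $u$ {\it admissible in $\Omega\times I$} if it is Borel and bounded below on $X\times I$, is continuous and differentiable in $t$ on $\Omega\times I$, and $t\mapsto u(\cdot,t)$ is continuous with values in $L^1(H_R(o,\cdot)\mu)$. By Lemma~\ref{lem:kernel}, the last condition does not depend on $o\in X$ or $R\leq R_0$. It holds if $u$ is bounded and continuous in $t$. For $C_0\geq0$, we consider the pointwise inequalities
\begin{equation}\label{eq:main}
\partial_tu-\M^-u\geq-C_0\quad\text{and}\quad\partial_tu-\M^+u\leq C_0.
\end{equation}
They hold for classical solutions of linear, Bellman, and Isaacs equations built from the operators above, with arbitrary dependence on $(x,t)$. An admissible function satisfying the first inequality is a {\it $C_0$-supersolution}. Nonnegativity always refers to all of $X\times I$. We write $Q_R(x,t)=B_R(x)\times(t-R^{2s},t]$, and $|\cdot|$ for the measure $\mu\otimes\d t$.

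We fix $s_0\in(0,1)$ and assume $s\in[s_0,1]$. A constant is {\it universal} if it depends only on $N$, $\lambda$, $\Lambda$, and $s_0$. The key result is a measure estimate of Alexandrov--Bakelman--Pucci (ABP) type.

\begin{theorem}[ABP-type estimate]\label{thm:ABP}
There is a universal constant $M\geq3$ with the following property. If $MR\leq R_0$, if $u$ is a nonnegative $R^{-2s}$-supersolution in $Q_{MR}(x_0,t_0)$, and if $u(x_0,t_0)\leq1$, then
\begin{equation*}
|\{u\leq M\}\cap Q_{MR}(x_0,t_0)|\geq M^{-1}|Q_R(x_0,t_0)|.
\end{equation*}
\end{theorem}

For the main theorems, let
\begin{equation*}
\mathcal C_R=B_{4R}(x_0)\times(-4R^{2s},0],\qquad Q^-=Q_R(x_0,-2R^{2s}),\qquad Q^+=Q_R(x_0,0).
\end{equation*}

\begin{theorem}[Harnack inequality]\label{thm:Harnack}
Let $4R\leq R_0$. If a nonnegative admissible function $u$ satisfies \eqref{eq:main} in $\mathcal C_R$, then
\begin{equation*}
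\sup_{Q^-}u\leq C\Big(\inf_{Q^+}u+C_0R^{2s}\Big)
\end{equation*}
with a universal constant $C$.
\end{theorem}

\begin{theorem}[H\"older estimates]\label{thm:Holder}
Let $4R\leq R_0$. If a bounded admissible function $u$ satisfies \eqref{eq:main} in $\mathcal C_R$, then for $(x,t),(x',t')\in Q^+$,
\begin{equation*}
|u(x,t)-u(x',t')|\leq C\bigg(\frac{d(x,x')+|t-t'|^{1/(2s)}}{R}\bigg)^\alpha\Big(\sup_{X\times(-4R^{2s},0]}|u|+C_0R^{2s}\Big)
\end{equation*}
with universal constants $\alpha\in(0,1)$ and $C$.
\end{theorem}

\begin{corollary}[Elliptic equations]\label{cor:elliptic}
Let $R>0$ be arbitrary. If a nonnegative admissible function $u=u(x)$ satisfies $\M^-u\leq C_0$ and $\M^+u\geq-C_0$ in $B_{2R}(x_0)$, then
\begin{equation*}
\sup_{B_R(x_0)}u\leq e^{C(1+\sqrt\kappa R)}\Big(\inf_{B_R(x_0)}u+C_0\min\{R,R_0\}^{2s}\Big)
\end{equation*}
with a universal constant $C$. If $\kappa=0$, then every admissible solution of $\M^-u\leq0\leq\M^+u$ in $X$ is constant.
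\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For $\kappa=0$, Corollary~\ref{cor:elliptic} is the nonlocal counterpart of the global Harnack inequality and Liouville theorem of \cite{Cab97}. On hyperbolic spaces it recovers the Harnack inequality of \cite{KKL21} for symmetric kernels. The exponential factor cannot be avoided, since the Poisson kernel of a hyperbolic space is annihilated by the fractional Laplacian.
\item When $s$ stays away from $1$, Theorem~\ref{thm:ABP} follows at once from Lemma~\ref{lem:tail}, in the spirit of \cite{BL02,Sil11}. The content of the theorem is its uniformity up to and including $s=1$. On $\RCD$ spaces, ABP estimates were available for the Laplacian; see \cite{Han24}.
\item Our constants come from a compactness argument and are not explicit. We treat only bounded right-hand sides, and so do not recover the $L^n$ norm in \cite{Cab97}. For $s<1$, maximum estimates with an $L^p$ norm fail even in $\R^n$ \cite{JX26}.
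\end{enumerate}
\end{remark}

The main difficulty is collapse. The earlier proofs on manifolds map each contact point to the vertex of a touching paraboloid and bound the volume expansion of this map. A nonlocal operator controls the map only above a positive scale, and at that scale the manifold may look lower dimensional. A thin cone, for example, looks like a half-line with the measure $r^{N-1}\d r$. The translation $r\mapsto r+1$ is generated by a linear function, yet it expands volume near the tip by an unbounded factor.

We therefore estimate no Jacobian on $X$. Among all sequences of counterexamples to Theorem~\ref{thm:ABP}, we choose one that converges to $\R^m$ with $m$ maximal. Distance functions give a map $\phi$ into $\R^m$, and we touch the supersolution by affine functions of $\phi$. A covering argument in $\R^m$ produces a contact point at which $\phi$ behaves well at every scale, down to the scale where its fibers become visible. Blowing up at that scale gives counterexamples of higher dimension, which is impossible.

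Several ingredients are borrowed. Coordinates made of distance functions come from \cite{BGP92,CC96}, and we use them in the form of \cite{MN19}. Rescaling to raise the dimension is modeled on Kapovitch and Wilking \cite{KW11}. The measure on $X$ is compared with the Lebesgue measure on $\R^m$ by Allard's constancy lemma \cite{All86}, as in \cite{DPR16}. Covering the contact points by cylinders of varying size follows \cite{CS09,SS16}. Once Theorem~\ref{thm:ABP} is known, the remaining steps adapt \cite{KS80,CS09,CD16}.

The paper is organized as follows. Section~\ref{sec:prelim} collects the geometric facts and verifies the examples. Barrier functions are constructed in Section~\ref{sec:barrier}, and Theorem~\ref{thm:ABP} is proved in Section~\ref{sec:ABP}. Section~\ref{sec:Leps} contains the $L^\varepsilon$-estimate. The Harnack inequality and the H\"older estimates are derived in Sections~\ref{sec:Harnack} and~\ref{sec:Holder}. The constancy lemma is proved in Appendix~\ref{sec:appendix}.

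\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive universal constants, unless a further dependence is indicated. Our assumptions are scale invariant. If $d$, $t$, and $\nu_j$ are replaced by $d/r$, $t/r^{2s}$, and $r^{2s}\nu_j$, then $R_0$ becomes $R_0/r$ and $C_0$ becomes $r^{2s}C_0$. We often use that $\M^-(u+v)\leq\M^-u+\M^+v$ whenever $\M^+v<\infty$.

\subsection{Spaces with Ricci curvature bounded below}

We need the following known facts.
\begin{enumerate}
\item[(P1)] The space $X$ is proper and geodesic. The function $r\mapsto\mu(B_r(x))$ is continuous, and $\mu(B_R(x))\leq C(R/r)^N\mu(B_r(x))$ for $r\leq R\leq10R_0$. On a ball $B$ of radius $r\leq R_0$, Lipschitz functions satisfy $\int_B|f-f_B|^2\,\d\mu\leq Cr^2\int_B|\nabla f|^2\,\d\mu$, where $f_B$ is the mean value \cite{EKS15,Raj12}.
\item[(P2)] We have $|\nabla d_y|=1$ almost everywhere. The distributional Laplacians of $d_y^2$ on $X$ and of $d_y$ on $X\setminus\{y\}$ are Radon measures. In $B_{3R_0}(y)$ they satisfy $\Delta d_y^2\leq C\mu$ and $\Delta d_y\leq Cd_y^{-1}\mu$ \cite{Che99,Gig15}.
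\item[(P3)] A sequence of pointed spaces with $\kappa_i\to0$ subconverges in the pointed Gromov--Hausdorff sense. The limit $Y$ is an $\RCD(0,N)$ space for a suitable measure \cite{EKS15,GMS15}. By the splitting theorem \cite{CC96,Gig13}, $Y=\R^k\times F$, where $k\leq N$ and $F$ contains no line.
\item[(P4)] We have $\int p_t(x,\cdot)\,\d\mu=1$, and for $t\leq5R_0^2$,
\begin{equation*}
\frac{c\,e^{-d(x,z)^2/(3t)}}{\mu(B_{\sqrt t}(x))}\leq p_t(x,z)\leq\frac{C\,e^{-d(x,z)^2/(5t)}}{\mu(B_{\sqrt t}(x))}.
\end{equation*}
Moreover, $p_t(x,z)\leq Cp_{t+R^2}(x',z)$ if $d(x,x')\leq R\leq R_0$ and $t\geq R^2$ \cite[Theorems 1.1, 1.2 and Lemma 3.2]{JLZ16}.
\end{enumerate}
In (P3), every line of $Y$ lies in a slice $\R^k\times\{f\}$. Hence $k=k(Y)$ is the largest dimension of a Euclidean space that embeds isometrically in $Y$.

\subsection{The kernel of the fractional Laplacian}

Note that $s(1-s)\leq c_s\leq\min\{s,2s(1-s)\}$ and $H_R\leq\K_s$.

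\begin{lemma}\label{lem:kernel}
Let $0<\rho\leq R\leq R_0$ and $d(x,x')\leq R$.
\begin{enumerate}[(i)]
\item We have $\int H_R(x,\cdot)\,\d\mu\leq R^{-2s}$, and $H_R(x,z)\geq c(1-s)R^{-2s}/\mu(B_R(x))$ for $z\in B_R(x)$.
\item We have $H_\rho(x,z)\leq C(R/\rho)^{N+2}H_R(x',z)$ for all $z$. The same bound holds for $\K_s(x,z)$ if $d(x,z)\geq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=1$. Part (i) follows from (P4), using $t\in[1,2]$ for the lower bound. The last assertion of (P4) gives $H_1(x,z)\leq CH_1(x',z)$. For $t\leq1$ and $t'\in[4,5]$, the Gaussian bounds and (P1) give
$p_t(x,z)\leq Ct^{-N/2}e^{-d(x,z)^2/(10t)}p_{t'}(x,z)$. Averaging in $t'$, we obtain
\begin{equation*}
c_sp_t(x,z)\leq Ct^{-N/2}e^{-d(x,z)^2/(10t)}H_1(x,z).
\end{equation*}
To get (ii), we integrate against $t^{-1-s}\d t$ over $(\rho^2,1)$, or over $(0,1)$ when $d(x,z)\geq\rho$.
\end{proof}

\subsection{Examples}

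Let $P_t$ be the heat semigroup.

\begin{proposition}\label{prop:examples}
The following operators are represented by elements of $\mathcal L_0(x)$, after $\lambda$ and $\Lambda$ are replaced by universal constants.
\begin{enumerate}[(i)]
\item For $s<1$ and any $X$: the operators $c_s\int_0^\infty(P_tu(x)-u(x))a(t)t^{-1-s}\,\d t$ with $\lambda\leq a\leq\Lambda$. The choice $a=1$ gives the fractional Laplacian.
\item For $s<1$ and a manifold with sectional curvature at least $-\kappa$: the operators \eqref{eq:model}--\eqref{eq:drift}.
\item For $s=1$ and a manifold: the operators $Lu=\operatorname{tr}(AD^2u)$ with $\lambda\leq A\leq\Lambda$ such that $Ld_y^2(x)\leq C\Lambda$ for all $y\notin\mathrm{Cut}(x)$ with $d(x,y)\leq R_0$. The last condition is automatic if the sectional curvature is at least $-\kappa$.
\item For $s=1$ and any $X$: the Laplacian. On an Alexandrov space with curvature at least $-\kappa$, one may add second derivatives along geodesics through $x$, with nonnegative weights whose sum is at most $\Lambda$.
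\end{enumerate}
\end{proposition}

\begin{proof}
Let $d(x,y)\leq R\leq R_0$ and $\psi=\min\{d_y^2,4R^2\}$.

(i) Take $\nu_j=c_s\big(\int_{1/j}^\infty p_t(x,\cdot)a(t)t^{-1-s}\,\d t\big)\mu$. Then (E) and (U) are clear. By (P2), $\Delta\psi\leq C\mu$ on $X$. Thus $P_t\psi-\psi\leq\min\{Ct,4R^2\}$, and integration in $t$ gives (C). The case $y=x$ shows that
\begin{equation}\label{eq:moment}
\int_X\min\{d_x^2,R^2\}\,\K_s(x,\cdot)\,\d\mu\leq CR^{2-2s}.
\end{equation}

(ii) Take $\nu_j=\mathbf 1_{\{d_x\geq1/j\}}\K(x,\cdot)\mu+h_j^{-1}\delta_{\exp_x(h_jb_{1/j})}$, where $h_j>0$ and $h_j(1+|b_{1/j}|^2)\to0$. Then $L_ju\to Lu(x)$ for admissible $u$ that are $C^2$ near $x$, and (E) and (U) are clear. Let $\xi$ be the initial velocity of a minimizing geodesic from $x$ to $y$, with $|\xi|=d(x,y)$. The Hessian comparison theorem, in the support sense, gives
\begin{equation}\label{eq:Toponogov}
d_y^2(\exp_xv)\leq d_y^2(x)-2\langle\xi,v\rangle+3|v|^2\quad\text{for }|v|\leq R.
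\end{equation}
Since $b_R=b_{1/j}+\int_{\{1/j\leq d_x<R\}}\exp_x^{-1}z\,\K(x,z)\,\d\mu(z)$, we deduce from \eqref{eq:moment} that $\oL\psi\leq2R|b_R|+CR^{2-2s}$. This is (C).

(iii) Let $\nu_j$ be given by second differences of step $1/j$ along the eigendirections of $A$. Then (E) follows by moving along these directions and using the first variation formula, and (U) is clear. Condition (C) is assumed off the cut locus. At a cut point we use the upper support function $(d_{y'}+\epsilon)^2$, where $y'$ lies on a minimizing geodesic at distance $\epsilon$ from $y$, and let $\epsilon\to0$. The last assertion follows from \eqref{eq:Toponogov}.

(iv) Let $\nu_j$ be the restriction of $j\,p_{1/j}(x,\cdot)\mu$ to $B_{j^{-1/4}}(x)$. The discarded mass tends to zero by (P4), so (C) follows as in (i). The Gaussian lower bound, applied on a ball of radius $j^{-1/2}/4$ centered on a geodesic from $x$ to $y$ at distance $j^{-1/2}$ from $x$, gives (E). Second differences along geodesics satisfy (C) by the semiconcavity of $d_y^2$.
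\end{proof}

\section{Barrier functions}\label{sec:barrier}

In this section, we use a single family of barriers to prove two estimates for supersolutions. The first propagates positivity from a small ball, and the second measures the effect of jumps.

\begin{lemma}\label{lem:barrier}
Let $R_0\geq3$, $\theta\in(0,1]$, and $b\geq0$. There are $c_1,A>0$, depending only on $\theta$, $b$, and universal constants, such that the following holds. If $\theta^2\leq h\leq9$, $\eta:=h-d_z^2(y)>0$, and $L\in\mathcal L_0(y)$, then
\begin{equation*}
\uL\big[(h-d_z^2)_+^2\big]\geq c_1+b\eta-A\eta^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\psi=\min\{d_z^2,36\}$ and $a=\psi(y)-\psi$. Then $(h-d_z^2)_+^2=(\eta+a)_+^2\geq\eta^2+2\eta a+a_+^2$, with equality at $y$. By (C),
\begin{equation*}
\uL\big[(h-d_z^2)_+^2\big]\geq-18\Lambda\eta+\uL[a_+^2].
\end{equation*}
If $d_z(y)<\theta/2$, then $\eta\geq3\theta^2/4$, and it suffices to take $A$ large. Otherwise $a_+\geq\frac\theta2(d_z(y)-d_z)_+$. We claim that $\uL[(d_z(y)-d_z)_+^2]\geq c\theta^2$, which again gives the result for large $A$.

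For $s=1$ the claim follows from (E). For $s<1$, let $\rho_k=2^{-k}\theta$ for $k\geq1$, and let $y_k$ be the point at distance $\rho_k/2$ from $y$ on a geodesic from $y$ to $z$. The balls $B_{\rho_k/8}(y_k)\subset B_{\rho_k}(y)$ are disjoint, and $d_z(y)-d_z\geq\rho_k/4$ on the $k$-th ball. By (E), Lemma~\ref{lem:kernel}(i), and (P1),
\begin{equation*}
\uL\big[(d_z(y)-d_z)_+^2\big]\geq c(1-s)\sum_{k\geq1}\rho_k^{2-2s}\geq c\theta^2.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:touch}
Let $B$ be a ball and $w$ a nonnegative $C_0$-supersolution in $B\times[t_0,t_1]$. Let $\Phi$ be continuous on $X\times[t_0,t_1]$, differentiable in $t$, and zero outside $B$, with $\Phi\leq w$ at time $t_0$. Suppose that the inequality $w\geq\Phi-C_0(t-t_0)$ fails somewhere. Then there are $(y,t)\in B\times(t_0,t_1]$ and $L\in\mathcal L_0(y)$ such that $(w-\Phi)(\cdot,t)$ has a negative minimum over $X$ at $y$, and $\uL[w(\cdot,t)]<\partial_t\Phi(y,t)$.
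\end{lemma}

\begin{proof}
For small $\epsilon>0$, the function $w-\Phi+(C_0+\epsilon)(t-t_0)$ has a negative infimum. The infimum is attained, since the sets $\{\Phi\geq\epsilon'\}$ with $\epsilon'>0$ are compact subsets of $B\times[t_0,t_1]$. At a minimum point we have $t>t_0$, and hence $\M^-w\leq\partial_tw+C_0\leq\partial_t\Phi-\epsilon$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $\theta\in(0,1)$, $3R\leq R_0$, and $\theta R^{2s}\leq t_1-t_0\leq\theta^{-1}R^{2s}$. If $w$ is a nonnegative $C_0$-supersolution in $B_{3R}(z)\times[t_0,t_1]$, then
\begin{equation*}
\inf_{B_{\theta R}(z)}w(\cdot,t_0)\leq C(\theta)\Big(\inf_{B_{2R}(z)}w(\cdot,t_1)+C_0R^{2s}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $R=1$, and denote the left-hand side by $m$. Let $h(t)$ be the affine function with $h(t_0)=\theta^2$ and $h(t_1)=9$. With $A$ from Lemma~\ref{lem:barrier} for $b=18/\theta\geq2h'$, set
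\begin{equation*}
\Phi=me^{-A(t-t_0)}(h(t)-d_z^2)_+^2.
\end{equation*}
Then $\partial_t\Phi\leq\uL\Phi$ wherever $\Phi>0$. At a point given by Lemma~\ref{lem:touch} we would have $\uL\Phi\leq\uL w<\partial_t\Phi$. Thus no such point exists, and $w(\cdot,t_1)\geq25me^{-A/\theta}-C_0/\theta$ in $B_2(z)$.
\end{proof}

The next proof uses a barrier whose height solves an ordinary differential equation, an idea of Silvestre \cite{Sil11}.

\begin{lemma}\label{lem:tail}
Let $3R\leq R_0$, and let $w$ be a nonnegative $C_0$-supersolution in $B_R(x)\times[t_1-R^{2s},t_1]$. Then
\begin{equation*}
c(1-s)\fint_{Q_R(x,t_1)}w\leq\int_{t_1-R^{2s}}^{t_1}\int_Xw\,H_R(x,\cdot)\,\d\mu\,\d t\leq C\big(w(x,t_1)+C_0R^{2s}\big).
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:kernel}(i). For the second, let $s<1$, $R=1$, and $t_1=0$. The function $T(t)=\int w(\cdot,t)H_1(x,\cdot)\,\d\mu$ is continuous. Take $c_1$ and $A$ from Lemma~\ref{lem:barrier} with $\theta=1$ and $b=0$. For a small universal $a\in(0,c_1]$, let $m\geq0$ solve $m'=aT-Am$ with $m(-1)=0$, and set $\Phi=m(t)(1-d_x^2)_+^2$.

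Suppose that Lemma~\ref{lem:touch} yields $(y,t)$ and $L$. At time $t$, the function $f=w-\Phi-(w-\Phi)(y)$ satisfies $f\geq0$, $f(y)=0$, and $f\geq w-m$. By (E) and Lemma~\ref{lem:kernel}, if $a$ is small then
\begin{equation*}
\uL f\geq a\int_Xf\,H_1(x,\cdot)\,\d\mu\geq a(T-m).
\end{equation*}
With $\eta=1-d_x^2(y)\in(0,1]$, it follows that
\begin{equation*}
\uL w\geq\uL f+\uL\Phi\geq a(T-m)+m(c_1-A\eta^2)\geq(aT-Am)\eta^2=\partial_t\Phi,
\end{equation*}
which is a contradiction. Hence $w(x,0)+C_0\geq m(0)\geq ae^{-A}\int_{-1}^0T\,\d t$.
\end{proof}

\section{ABP-type estimates}\label{sec:ABP}

In this section, we prove Theorem~\ref{thm:ABP} by contradiction. We may take $R=1$ and $t_0=0$. Consider a sequence of spaces $(X_i,d_i,\mu_i)$, points $o_i$, orders $s_i\in[s_0,1]$, functions $u_i$, and numbers $M_i\to\infty$. We call it {\it bad} if, with $M=M_i$ and $x_0=o_i$, the hypotheses of the theorem hold and the conclusion fails. We assume that a bad sequence exists, and we normalize $\mu_i(B_1(o_i))=1$.

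Lemma~\ref{lem:tail} gives $(1-s_i)M_i\leq C$, so that $s_i\to1$ along every bad sequence. A {\it bad limit} is a pointed Gromov--Hausdorff limit of the spaces in a bad sequence. Since $\kappa_i\leq M_i^{-2}$, bad limits exist and are described by (P3). By a diagonal argument, a limit of bad limits is a bad limit.

The definition also gives the following rescaling principle.
\begin{enumerate}
\item[(R)] Let $r_i\in(0,1]$, let $d_i(y_i,o_i)$ and $t_i\leq0$ be bounded, and let $u_i(y_i,t_i)\leq C'$ for some $C'\geq1$. Suppose that for every fixed $k$,
\begin{equation*}
|\{u_i\leq M_i\}\cap Q_{kr_i}(y_i,t_i)|\,\big/\,|Q_{r_i}(y_i,t_i)|\to0.
\end{equation*}
Then the functions $u_i/C'$, rescaled by $r_i$ around $(y_i,t_i)$, form a bad sequence for some $M_i'$ tending slowly to infinity.
\end{enumerate}

\begin{lemma}\label{lem:maximal}
There is an integer $m\in[0,N]$ such that $\R^m$ is a bad limit, and every bad limit $Y$ with $k(Y)\geq m$ is isometric to $\R^m$.
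\end{lemma}

\begin{proof}
Let $Y$ be a bad limit, $y\in Y$, and $r\in(0,1)$. Choose $y_i\in X_i$ converging to $y$. By Lemma~\ref{lem:propagation}, there are $y_i'\in B_{r^2}(y_i)$ such that $u_i(y_i',-1)$ is bounded independently of $i$. By (R) with $r_i=r$, the space $(Y,d/r,y')$ is a bad limit for some $y'$ with $d(y,y')\leq r^2$. Letting $r\to0$, we see that some tangent cone of $Y$ at $y$ is a bad limit.

Now let $m$ be the maximum of $k(Y)$ over all bad limits, and let $Y=\R^m\times F$ attain it. If $F$ is not a point, let $f$ be the midpoint of a nontrivial geodesic in $F$. Every tangent cone at $(0,f)$ contains an isometric copy of $\R^{m+1}$. This contradicts the choice of $m$.
\end{proof}

For the rest of the section, we fix a bad sequence that converges to $(\R^m,0)$. We drop the index $i$, take $i$ large, and pass to subsequences when needed. We write $B_r=B_r(o)$, and we denote balls in $\R^m$ by $D_r(\xi)$ and $D_r=D_r(0)$. Lebesgue measure is also denoted by $|\cdot|$. The case $m=0$ is included: then $\R^0$ is a point of measure one, and the map $\phi$ below is constant.

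Choose $T=T_i\to\infty$ so slowly that $T\leq M/10$, $T^{2-2s}\leq2$, and $B_{2T}$ is $o(1)$-close to $D_{2T}$ in the pointed Gromov--Hausdorff sense. Let $\mathcal E$ consist of the unit vectors $\pm e_k$ and $\pm(e_k+e_l)/\sqrt2$, where $k\neq l$. For $e\in\mathcal E$, choose $z_e\in X$ corresponding to $Te\in\R^m$, and define
\begin{equation*}
\phi_e=d(o,z_e)-\min\{d_{z_e},4T\},\qquad\phi=(\phi_{e_1},\dots,\phi_{e_m}),\qquad g_e=\phi_e-\langle e,\phi\rangle.
\end{equation*}
The map $\phi$ is $\sqrt N$-Lipschitz and $\phi(o)=0$. Since $T-|Te-\xi|=\langle e,\xi\rangle+O(1/T)$ for bounded $\xi$, we have
\begin{equation}\label{eq:GH}
|\phi(z)-\phi(z')|=d(z,z')+o(1)\quad\text{and}\quad g_e(z)=o(1),\quad\text{uniformly for }z,z'\in B_{20}.
\end{equation}
Let $f$ be the push-forward of $\mu|_{B_{10}}$ under $\phi$. Let $S$ be the set of points of $D_8$ at which the density of the absolutely continuous part of $f$ is less than $c_0=1/(2|D_2|)$.

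\begin{lemma}\label{lem:chart}
We have $\int_{B_{10}}|\nabla g_e|^2\,\d\mu=o(1)$ for all $e\in\mathcal E$, and $|S|=o(1)$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Let $\eta_j$ be a $1$-Lipschitz cutoff function that equals one on $B_j$ and zero outside $B_{j+1}$. By (P2), $\Delta\phi_e\geq-o(1)\mu$ in $B_{20}$. Therefore, for $j\leq13$,
\begin{equation}\label{eq:TV}
|\Delta\phi_e|(B_j)\leq\int\eta_j\,\d\Delta\phi_e+o(1)=-\int\langle\nabla\eta_j,\nabla\phi_e\rangle\,\d\mu+o(1).
\end{equation}
In particular, $|\Delta g_e|(B_{13})\leq C$. By \eqref{eq:GH},
\begin{equation*}
\int\eta_{12}|\nabla g_e|^2\,\d\mu=-\int\eta_{12}\,g_e\,\d\Delta g_e-\int g_e\langle\nabla\eta_{12},\nabla g_e\rangle\,\d\mu=o(1).
\end{equation*}
This is the first assertion. It has two consequences. First, we add \eqref{eq:TV} for $e$ and $-e$ with $j=10$, and use $\phi_e+\phi_{-e}=g_e+g_{-e}$. This gives $|\Delta\phi_e|(B_{10})=o(1)$. Second, $|\nabla\phi_e|=1$ almost everywhere in $B_{10}$ for every $e\in\mathcal E$. Taking $e=(e_k+e_l)/\sqrt2$, we find that $\langle\nabla\phi_{e_k},\nabla\phi_{e_l}\rangle-\delta_{kl}$ tends to zero in $L^1(B_{10})$.

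Let $\zeta\in C_c^\infty(D_9)$. By \eqref{eq:GH}, the restriction of $\zeta\circ\phi$ to $B_{10}$ has compact support there. Hence
\begin{equation*}
\sum_l\int_{B_{10}}\partial_l\zeta(\phi)\langle\nabla\phi_{e_l},\nabla\phi_{e_k}\rangle\,\d\mu=-\int_{B_{10}}\zeta(\phi)\,\d\Delta\phi_{e_k}.
\end{equation*}
This says that $\partial_kf=\sum_l\partial_lE_{kl}+G_k$ in $D_9$, where $E_{kl}$ and $G_k$ are measures of total variation $o(1)$. Since $f(D_2)\geq1$ and $f(D_9)\leq C$, Lemma~\ref{lem:Allard} gives $|S|=o(1)$.
\end{proof}

We next define the contact points. For $q=(a,h)$ in $P=[0,1/N]^m\times[1,2]$, set
\begin{equation*}
w_q=u+\varrho^2-\langle a,\phi\rangle-3t-h,\qquad\text{where }\varrho=\min\{d_o,2T\}.
\end{equation*}
By (C) and $T^{2-2s}\leq2$, we have $\M^+[\varrho^2]\leq C$ in $B_{10}$. Up to a constant, $-\phi_e$ is the square root of $\min\{d_{z_e}^2,16T^2\}$. Thus (C) and concavity also give $\M^+[-\phi_e]\leq C$ in $B_{10}$. Since the components of $a$ are nonnegative, $w_q$ is a $C$-supersolution in $B_{10}\times(-2,0]$.

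We have $\langle a,\phi\rangle\leq\varrho$, and so $w_q\geq u+\varrho^2-\varrho-3t-2\geq u-3$ for $t\leq0$. The first inequality shows that $w_q>0$ if $t\leq-1$ or $\varrho>2$. On the other hand, $w_q(o,0)\leq0$. Hence there are a first time $t_q\in(-1,0]$ and a point $x_q\in\overline B_2$ such that
\begin{equation}\label{eq:contact}
w_q\geq0\ \text{ on }X\times(-2,t_q],\qquad w_q(x_q,t_q)=0,\qquad u(x_q,t_q)\leq3.
\end{equation}
We write $\xi_q=\phi(x_q)$.

All the errors are collected in one measure on $\R^m\times\R$. Let
\begin{equation*}
G=\mathbf 1_{\{u\leq M\}}+\sum_{e\in\mathcal E}|\nabla g_e|^2\quad\text{on }B_{10}\times(-2,0].
\end{equation*}
Let $\omega$ be the push-forward of $G\,\d\mu\,\d t$ under $(z,t)\mapsto(\phi(z),t)$, plus the Lebesgue measure on $S\times(-2,0]$. The sequence is bad, so Lemma~\ref{lem:chart} gives $\delta=\delta_i\to0$, $\delta>0$, such that the total mass of $\omega$ is at most $\delta^2$. We say that $\rho\in(0,1]$ is {\it regular for $q$} if
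\begin{enumerate}
\item[(A)] $\omega\big(D_\rho(\xi_q)\times(t_q-\rho^{2s},t_q+\rho^{2s})\big)\leq\delta\rho^{m+2s}$, and
\item[(B)] every $z\in B_{10}$ with $|\phi(z)-\xi_q|<\rho$ lies in $B_{2\rho}(x_q)$.
\end{enumerate}
Condition (B) says that the fibers of $\phi$ are not yet visible at scale $\rho$. Let $r_q$ be the supremum of those $\rho\in(0,1]$ that are not regular for $q$.

\begin{lemma}\label{lem:regular}
If $\rho$ is regular for $q$, then
\begin{equation*}
|S\cap D_\rho(\xi_q)|\leq\delta\rho^m,\qquad\fint_{Q_{\rho/\sqrt N}(x_q,t_q)}G\leq C\delta,\qquad\rho^{2s}\leq3\rho^2.
\end{equation*}
Moreover, $r_q>0$ and $\sup_{q\in P}r_q=o(1)$.
\end{lemma}

\begin{proof}
The first inequality follows from (A). Together with (B), it gives
\begin{equation*}
\mu(B_{2\rho}(x_q))\geq f(D_\rho(\xi_q))\geq c_0|D_\rho(\xi_q)\setminus S|\geq c\rho^m.
\end{equation*}
Since $\phi$ maps $B_{\rho/\sqrt N}(x_q)$ into $D_\rho(\xi_q)$, the second inequality follows from (A) and (P1).

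In particular, $w_q\geq M-3$ on at least half of $Q_{\rho/\sqrt N}(x_q,t_q)$. Lemma~\ref{lem:tail} and \eqref{eq:contact} then give $(1-s)(M-3)\leq C\rho^{2s}$, and so $\rho^{2s}\geq1-s$. For $1/2\leq s<1$, this implies $\rho^{2s-2}\leq(1-s)^{-(1-s)/s}\leq3$. For $s=1$, the third inequality is trivial.

By continuity, $G\geq1$ near $(x_q,t_q)$. Hence small $\rho$ are not regular, and $r_q>0$. Finally, (A) holds as soon as $\rho^{m+2s}\geq\delta$, and (B) holds as soon as $\rho$ exceeds the error in \eqref{eq:GH}.
\end{proof}

The next lemma takes the place of the Jacobian estimate.

\begin{lemma}\label{lem:slope}
Let $\rho$ be regular for both $q=(a,h)$ and $q'=(a',h')$. If $|\xi_q-\xi_{q'}|\leq\rho/4$ and $|t_q-t_{q'}|\leq\rho^{2s}$, then
\begin{equation*}
|a'-a|\leq C\rho\quad\text{and}\quad|\langle a'-a,\xi_q\rangle+h'-h|\leq C\rho^2.
\end{equation*}
\end{lemma}

\begin{proof}
Up to the value of $C$, the conclusion is symmetric in $q$ and $q'$. So we may assume $t_{q'}\leq t_q$. Let $\ell(\xi)=\langle a'-a,\xi\rangle+h'-h$, so that $w_q-w_{q'}=\ell\circ\phi$. By \eqref{eq:contact},
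\begin{equation}\label{eq:affine}
\ell(\xi_{q'})=w_q(x_{q'},t_{q'})\geq0\quad\text{and}\quad w_q\geq\ell\circ\phi\ \text{ on }X\times(-2,t_{q'}].
\end{equation}
Let $e=(a'-a)/|a'-a|$, or $e=0$ if $a'=a$. The ball $D_{\rho/8}(\xi_q+\frac34\rho e)$ lies in $D_\rho(\xi_q)$, and its volume exceeds $|S\cap D_\rho(\xi_q)|$ by Lemma~\ref{lem:regular}. Thus it has positive $f$-measure, and so it contains $\phi(z)$ for some $z\in B_{10}$. By (B), $d(z,x_q)<2\rho$.

Let $\theta=1/(8\sqrt N)$. In $B_{\theta\rho}(z)$ we have $|\phi-\xi_q-\frac34\rho e|\leq\rho/4$, and therefore
\begin{equation*}
\ell\circ\phi\geq\ell(\xi_{q'})+|a'-a|\rho/4\quad\text{in }B_{\theta\rho}(z).
\end{equation*}
We apply Lemma~\ref{lem:propagation} to $w_q$ in $B_{3\rho}(z)\subset B_{10}$, between the times $t_{q'}-\rho^{2s}$ and $t_q$. Since $w_q(x_q,t_q)=0$, we obtain from \eqref{eq:affine} and Lemma~\ref{lem:regular} that
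\begin{equation*}
\ell(\xi_{q'})+|a'-a|\rho/4\leq C\rho^{2s}\leq C\rho^2.
\end{equation*}
Both terms on the left are nonnegative, and $|\ell(\xi_q)-\ell(\xi_{q'})|\leq|a'-a|\rho/4$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:stop}
There are $q\in P$ and $\rho\in(r_q/2,r_q]$ for which \textup{(B)} fails.
\end{lemma}

\begin{proof}
Otherwise, for every $q\in P$ there is $\rho_q\in(r_q/2,r_q]$ for which (A) fails. Let $\mathcal B_q$ be the corresponding set in (A). It is a ball of radius $\rho_q$ for $\max\{|\xi-\xi'|,|t-t'|^{1/(2s)}\}$, which is a metric because $2s\geq1$. By the Vitali covering lemma, there are countably many disjoint balls $\mathcal B_{q_j}$, with radii $\rho_j$, such that each $\mathcal B_q$ meets some $\mathcal B_{q_j}$ with $\rho_q\leq2\rho_j$.

For such a pair, the centers are at distance at most $3\rho_j$. The scale $12\rho_j$ is at most one and exceeds both $r_q$ and $r_{q_j}$, so it is regular for $q$ and $q_j$. By Lemma~\ref{lem:slope}, $q$ lies in a set that depends only on $j$ and has measure at most $C\rho_j^{m+2}\leq C\rho_j^{m+2s}$. Hence
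\begin{equation*}
N^{-m}=|P|\leq C\sum_j\rho_j^{m+2s}\leq\frac C\delta\sum_j\omega(\mathcal B_{q_j})\leq C\delta,
\end{equation*}
which is false for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ABP}]
Take $q$ and $\rho$ from Lemma~\ref{lem:stop}, and write $r=r_q\to0$. There is $z\in B_{10}$ with $|\phi(z)-\xi_q|<\rho$ and $d(z,x_q)\geq2\rho$. Since $2r$ is regular, we have
\begin{equation}\label{eq:fiber}
r\leq d(z,x_q)\leq4r\quad\text{and}\quad|\phi(z)-\phi(x_q)|\leq\tfrac12d(z,x_q).
\end{equation}
All scales in $(r,1]$ are regular. So, by Lemma~\ref{lem:regular},
\begin{equation}\label{eq:good}
\fint_{Q_{kr}(x_q,t_q)}G\to0\quad\text{for every fixed }k>1.
\end{equation}
By \eqref{eq:contact}, \eqref{eq:good}, (P1), and (R), the spaces $(X,d/r,x_q)$ subconverge to a bad limit $(Y,y)$.

The functions $(\phi_e-\phi_e(x_q))/r$ subconverge to $1$-Lipschitz functions $\hat\phi_e$ on $Y$. Let $\hat\phi=(\hat\phi_{e_1},\dots,\hat\phi_{e_m})$. The functions $(g_e-g_e(x_q))/r$ are uniformly Lipschitz. By \eqref{eq:good} and (P1), they converge to a constant, which is zero. Therefore
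\begin{equation}\label{eq:linear}
\hat\phi_e=\langle e,\hat\phi\rangle\quad\text{for all }e\in\mathcal E.
\end{equation}

Geodesics from $x_q$ to $z_e$ subconverge to a ray from $y$ along which $\hat\phi_e$ increases at unit speed. Since $\hat\phi_{-e}=-\hat\phi_e$, the rays for $e$ and $-e$ form a curve $\gamma$ with $\hat\phi_e(\gamma(\tau))=\tau$ for all $\tau\in\R$. As $\hat\phi_e$ is $1$-Lipschitz, $\gamma$ is a line. Write $Y=\R^{k(Y)}\times F$ and $y=(0,y')$ as in (P3). Then $\gamma(\tau)=(\tau v_e,y')$ for a unit vector $v_e$. Letting $\tau\to\pm\infty$ in $|\hat\phi_e-\tau|\leq d(\cdot,\gamma(\tau))$, we find that $\hat\phi_e(\xi,\cdot)=\langle v_e,\xi\rangle$.

By \eqref{eq:linear}, $(v_{e_k}+v_{e_l})/\sqrt2$ is a unit vector whenever $k\neq l$. Thus $v_{e_1},\dots,v_{e_m}$ are orthonormal, and $k(Y)\geq m$. Lemma~\ref{lem:maximal} now shows that $Y=\R^m$, so $\hat\phi$ is an isometry. But by \eqref{eq:fiber}, there is $\hat z\in Y$ with $d(\hat z,y)\geq1$ and $|\hat\phi(\hat z)-\hat\phi(y)|\leq\frac12d(\hat z,y)$. This contradiction proves the theorem.
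\end{proof}

\section{\texorpdfstring{$L^\varepsilon$}{L-epsilon}-estimate}\label{sec:Leps}

We now pass from Theorem~\ref{thm:ABP} to a power decay of the distribution function, by the covering method of \cite{KS80}. For $n\in\mathbb N$, the {\it $n$-stack} of $Q_r(y,t)$ is the set $B_r(y)\times(t,t+nr^{2s})$.

\begin{lemma}\label{lem:growth}
There is a universal $\delta\in(0,1)$, and for each $n$ there is $A>1$ depending only on $n$ and universal constants, such that the following holds. Let $3r\leq R_0$, and let $u$ be a nonnegative $C_0$-supersolution in $B_{3r}(y)\times(t-r^{2s},t+nr^{2s}]$. If $\tau>0$, $\tau\geq C_0r^{2s}$, and
\begin{equation*}
|\{u\leq A\tau\}\cap Q_r(y,t)|\leq\delta|Q_r(y,t)|,
\end{equation*}
then $u>\tau$ on the $n$-stack of $Q_r(y,t)$.
\end{lemma}

\begin{proof}
Let $A\geq M$, $t'=t-(1-2^{-2s})r^{2s}$, and $x\in B_{r/2}(y)$, so that $Q_{r/2}(x,t')\subset Q_r(y,t)$. Suppose that $u(x,t')\leq A\tau/M$. We apply Theorem~\ref{thm:ABP} to $Mu/(A\tau)$ with $R=r/(2M)$. By (P1), this contradicts the hypothesis if $\delta$ is small. Hence $u(\cdot,t')>A\tau/M$ in $B_{r/2}(y)$. Lemma~\ref{lem:propagation} gives $A\tau/M\leq C(n)(u+\tau)$ on the stack, and we take $A$ large.
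\end{proof}

\begin{lemma}\label{lem:Leps}
There is a universal $\varepsilon\in(0,1)$ such that the following holds. If $5R\leq R_0$ and $u$ is a nonnegative $C_0$-supersolution in $B_{5R}(x_0)\times[t_0-3R^{2s},t_0]$, then for $Q=Q_R(x_0,t_0-R^{2s})$ and all $\tau>0$,
\begin{equation*}
|\{u>\tau\}\cap Q|\leq C\tau^{-\varepsilon}\big(u(x_0,t_0)+C_0R^{2s}\big)^\varepsilon|Q|.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $R=1$, $t_0=0$, and $u(x_0,0)+C_0\leq1$. We first show that, for universal $C_1$ and $\gamma$,
\begin{equation}\label{eq:size}
\inf_{B_r(y)}u(\cdot,t)\leq C_1r^{-\gamma}\quad\text{for }y\in B_2(x_0),\ t\in[-3,-1/2],\ r\leq1.
\end{equation}
Apply Lemma~\ref{lem:propagation} successively with center $y$, radii $2^jr\leq1/2$, and time steps $\theta(2^jr)^{2s}$. For a small universal $\theta$, the time steps add up to at most $1/4$. One more application, with radius $1$, reaches $(x_0,0)$. There are at most $C(1+|\log r|)$ steps, and \eqref{eq:size} follows.

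Let $n$ be fixed below, and let $\delta$ and $A$ be as in Lemma~\ref{lem:growth}. Define
\begin{equation*}
\Omega_k=B_{1+1/k}(x_0)\times(-2-1/k,-1+1/k),\qquad E_k=\{u>A^k\}\cap\Omega_k,\qquad r_k=(2C_1A^{-k})^{1/\gamma}.
\end{equation*}
For $(y,t)\in E_{k+1}$ and $r\leq r_k$, consider the cylinder $Z_r=B_r(y)\times(t-r^{2s}/2,t+r^{2s}/2)$. Since $r_k$ decays exponentially, there is $k_0\geq4$ such that for $k\geq k_0$ these cylinders and their $n$-stacks lie in $\Omega_k$.

The proportion of $\{u\leq A^{k+1}\}$ in $Z_r$ is continuous in $r$ and vanishes for small $r$. At $r=r_k$ it exceeds $\delta$, because otherwise Lemma~\ref{lem:growth} would contradict \eqref{eq:size}. So we can attach to each point of $E_{k+1}$ a cylinder in which the proportion equals $\delta$. By Lemma~\ref{lem:growth}, the stacks of these cylinders lie in $E_k$.

Let $F$ be the union of the chosen cylinders. By the Vitali covering lemma and (P1), a disjoint subfamily has total measure at least $c|F|$. Hence
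\begin{equation*}
|E_{k+1}|\leq|F\cap\{u>A^{k+1}\}|\leq(1-c\delta)|F|.
\end{equation*}
Next, fix a point of $X$ and consider the union of the time intervals of the stacks above it. If $(t_1,t_2)$ is a component of this union, then the time intervals of the corresponding cylinders lie in $(t_1-(t_2-t_1)/n,t_2)$. Integrating over $X$, we get $|F|\leq(1+1/n)|E_k|$.

We choose $n$ so that $(1-c\delta)(1+1/n)<1$. Then $|E_k|$ decays geometrically for $k\geq k_0$. Since $Q\subset\Omega_k$, the lemma follows.
\end{proof}

\begin{corollary}[Weak Harnack inequality]\label{cor:WHI}
Let $4R\leq R_0$. If $u$ is a nonnegative $C_0$-supersolution in $\mathcal C_R$, then
\begin{equation*}
\bigg(\fint_{Q^-}u^{\varepsilon/2}\bigg)^{2/\varepsilon}\leq C\Big(\inf_{Q^+}u+C_0R^{2s}\Big).
\end{equation*}
\end{corollary}

\begin{proof}
Let $R=1$ and $\inf_{Q^+}u+C_0\leq1$. Fix a universal $r\leq1/10$ with $r^{2s_0}\leq1/10$. For $(y,t)\in Q^-$, Lemma~\ref{lem:propagation} gives a point $y'$ such that
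\begin{equation}\label{eq:point}
y'\in B_{r/2}(y)\quad\text{and}\quad u(y',t+r^{2s})\leq C.
\end{equation}
Lemma~\ref{lem:Leps}, applied at this point with radius $r$, yields
\begin{equation}\label{eq:decay}
|\{u>\tau\}\cap Q_{r/2}(y,t)|\leq C\tau^{-\varepsilon}|Q^-|\quad\text{for all }\tau>0.
\end{equation}
By (P1), a universal number of the cylinders $Q_{r/2}(y,t)$ cover $Q^-$. It remains to integrate in $\tau$.
\end{proof}

\section{Harnack inequality}\label{sec:Harnack}

We follow the point selection argument of \cite{CS09}. The tail of $u$ is only integrable in time, and we absorb it by adding its primitive to the auxiliary function; compare \cite{CD16,KW24}.

\begin{proof}[Proof of Theorem~\ref{thm:Harnack}]
Let $R=1$ and $\inf_{Q^+}u+C_0\leq1$. We fix $(y,t_1)\in Q^-$ and show that $u(y,t_1)\leq C$. Set $T(t)=\int u(\cdot,t)H_1(y,\cdot)\,\d\mu$. By \eqref{eq:point}, Lemma~\ref{lem:tail}, and Lemma~\ref{lem:kernel}(ii),
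\begin{equation}\label{eq:tailbound}
\int_{t_1-1/2}^{t_1}T\,\d t\leq C.
\end{equation}
With $r$ as in \eqref{eq:decay}, choose a universal $\bar r\leq1/2$ such that $\mathcal Q=\overline B_{\bar r}(y)\times[t_1-\bar r,t_1]$ lies in $Q_{r/2}(y,t_1)$. Let
\begin{equation*}
\varrho(x,t)=\bar r-\max\{d(x,y),t_1-t\},\qquad\gamma=\frac{N+2}{s_0\varepsilon},\qquad J=\max_{\mathcal Q}\varrho^\gamma u.
\end{equation*}
It suffices to bound $J$, and we may assume $J>0$. Let $J$ be attained at $(x_*,t_*)$. For $\theta\in(0,1/2)$, put
\begin{equation*}
\rho=\theta\varrho(x_*,t_*),\qquad U=u(x_*,t_*)=J\theta^\gamma\rho^{-\gamma},\qquad U'=(1-\theta)^{-\gamma}U.
\end{equation*}
Then $u\leq U'$ in $B_\rho(x_*)\times[t_*-\rho,t_*]\subset\mathcal Q$. By (U) and Lemma~\ref{lem:kernel}(ii),
\begin{equation*}
\M^+[(u-U')_+]\leq C_1\rho^{-N-2}T(t)\quad\text{in }B_{\rho/2}(x_*)\times[t_*-\rho,t_*]
\end{equation*}
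for a universal $C_1$. Since $(U'-u)_+=U'-u+(u-U')_+$, the second inequality in \eqref{eq:main} shows that
\begin{equation*}
v=(U'-u)_++C_1\rho^{-N-2}\int_{t_*-\rho}^tT\,\d t'
\end{equation*}
is a nonnegative $1$-supersolution in this cylinder. By \eqref{eq:tailbound}, $v(x_*,t_*)\leq U'-U+C\rho^{-N-2}$.

Let $R_*=(\rho/10)^{1/s_0}$ and $Q_*=Q_{R_*}(x_*,t_*-R_*^{2s})$. Then $5R_*\leq\rho/2$ and $3R_*^{2s}\leq\rho$. Lemma~\ref{lem:Leps} applied to $v$ gives
\begin{equation*}
\frac{|\{u<U/2\}\cap Q_*|}{|Q_*|}\leq C\bigg(\frac{U'-U+C\rho^{-N-2}}{U}\bigg)^\varepsilon\leq C\bigg((1-\theta)^{-\gamma}-1+\frac C{J\theta^\gamma}\bigg)^\varepsilon.
\end{equation*}
On the other hand, \eqref{eq:decay} and (P1) give
\begin{equation*}
\frac{|\{u\geq U/2\}\cap Q_*|}{|Q_*|}\leq CU^{-\varepsilon}R_*^{-N-2}\leq C(J\theta^\gamma)^{-\varepsilon}.
\end{equation*}
The two proportions add up to one, and the constants do not depend on $\theta$. Choosing a small universal $\theta$, we conclude that $J\leq C$.
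\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Let $r=\min\{R,R_0\}/4$. For $x\in B_R(x_0)$, Theorem~\ref{thm:Harnack} gives
\begin{equation*}
\sup_{B_r(x)}u\leq C\big(u(x)+C_0r^{2s}\big).
\end{equation*}
Any two points of $B_R(x_0)$ can be joined inside this ball, through $x_0$, by at most $C(1+\sqrt\kappa R)$ steps of length less than $r$. This proves the inequality. When $\kappa=0$, we apply it to $u-\inf_Xu$ and let $R\to\infty$.
\end{proof}

\section{H\"older estimates}\label{sec:Holder}

The H\"older estimates follow from Corollary~\ref{cor:WHI} by an iteration in which (C) controls the tails.

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
We may assume $R=1$, $|u|\leq1/2$, and $C_0\leq\varepsilon_0$, where $\varepsilon_0$ is a small universal constant. Fix $(y,t_1)\in Q^+$. Let $\vartheta=\min\{1/8,4^{-1/(2s_0)}\}$, $r_k=\vartheta^k$, and $Z_k=Q_{r_k}(y,t_1)$. For a small universal $\alpha\leq s_0$, we construct nested intervals $[m_k,M_k]$ of length $r_k^\alpha$ that contain the values of $u$ on $Z_k$. The theorem follows from this, by taking $(y,t_1)$ to be the later of the two given points.

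We start with $[m_0,M_0]=[-1/2,1/2]$, and suppose that the intervals have been constructed up to index $k$. Replacing $u$ by $-u$ if necessary, we may assume that $u\geq(m_k+M_k)/2$ on at least half of $Q_{r_{k+1}}(y,t_1-2r_{k+1}^{2s})$. For $t\in(t_1-r_k^{2s},t_1]$, the induction hypothesis gives
\begin{equation*}
(m_k-u)_+\leq\sum_{j=1}^k(m_j-m_{j-1})\mathbf 1_{X\setminus B_{r_j}(y)}\leq(\vartheta^{-\alpha}-1)\sum_{j=1}^kr_j^\alpha\mathbf 1_{X\setminus B_{r_j}(y)}.
\end{equation*}
For $x\in B_{r_k/2}(y)$, the $j$-th indicator function is at most $4r_j^{-2}\min\{d_x^2,4r_j^2\}$. Thus (C) yields
\begin{equation*}
\M^+[(m_k-u)_+](x,t)\leq4\Lambda(\vartheta^{-\alpha}-1)\sum_{j=1}^kr_j^{\alpha-2s}\leq C(\vartheta^{-\alpha}-1)r_k^{\alpha-2s}.
\end{equation*}
Consequently, $v=r_k^{-\alpha}(u-m_k)_+$ is a nonnegative $C'$-supersolution in $B_{r_k/2}(y)\times(t_1-r_k^{2s},t_1]$, where $C'r_k^{2s}\leq\varepsilon_0+C(\vartheta^{-\alpha}-1)$. Corollary~\ref{cor:WHI}, with radius $r_{k+1}$, gives
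\begin{equation*}
c\leq\inf_{Z_{k+1}}v+\varepsilon_0+C(\vartheta^{-\alpha}-1).
\end{equation*}
If $\varepsilon_0$ and $\alpha$ are small, then $v\geq c/2\geq1-\vartheta^\alpha$ in $Z_{k+1}$. We set $M_{k+1}=M_k$ and $m_{k+1}=m_k+(1-\vartheta^\alpha)r_k^\alpha$, which completes the induction.
\end{proof}

\appendix

\section{A constancy lemma}\label{sec:appendix}

The following is a form of Allard's lemma \cite{All86}. We include the proof, along the lines of \cite{DPR16}. Here $D_r\subset\R^m$ is the ball of radius $r$ centered at the origin, and $m\geq1$.

\begin{lemma}\label{lem:Allard}
Let $f^i$ be nonnegative measures on $D_9$, with bounded mass and $f^i(D_2)\geq1$. Suppose that
\begin{equation*}
\partial_kf^i=\sum_l\partial_lE^i_{kl}+G^i_k\quad\text{in }D_9,\qquad k=1,\dots,m,
\end{equation*}
where $E^i_{kl}$ and $G^i_k$ are signed measures whose total variations tend to zero. Then, along a subsequence, the densities of the absolutely continuous parts of $f^i$ converge in measure on $D_8$ to a constant $\bar c\geq1/|D_2|$.
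\end{lemma}

\begin{proof}
A subsequence of $f^i$ converges weakly to a measure with zero gradient, that is, to $\bar c\,\d\xi$. Clearly $\bar c\geq1/|D_2|$. Let $\chi\in C_c^\infty(D_9)$ equal one on $D_8$, and let $F^i=\chi(f^i-\bar c\,\d\xi)$. Then
\begin{equation*}
\partial_kF^i=\sum_l\partial_l(\chi E^i_{kl})+V^i_k,
\end{equation*}
where the measures $V^i_k$ have bounded total variation, are supported in $\operatorname{supp}\chi$, and tend weakly to zero. If $\Gamma$ is the fundamental solution of the Laplacian, then
\begin{equation*}
F^i=\sum_{k,l}\partial_k\partial_l\Gamma*(\chi E^i_{kl})+U^i,\qquad\text{where }U^i=\sum_k\partial_k\Gamma*V^i_k.
\end{equation*}
Approximating $\partial_k\Gamma$ in $L^1_{\mathrm{loc}}$ by continuous functions, we see that $U^i\to0$ in $L^1(D_8)$. Let $\zeta_\epsilon$ be a standard mollifier. The Calder\'on--Zygmund weak type $(1,1)$ estimate gives, for every $\tau>0$,
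\begin{equation*}
|\{|(F^i-U^i)*\zeta_\epsilon|>\tau\}|\leq C\tau^{-1}\sum_{k,l}|E^i_{kl}|(D_9).
\end{equation*}
As $\epsilon\to0$, the functions $(F^i-U^i)*\zeta_\epsilon$ converge almost everywhere to the density of the absolutely continuous part of $F^i-U^i$. By Fatou's lemma, this density obeys the same bound. Letting $i\to\infty$ proves the lemma.
\end{proof}

\end{document}
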